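\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hn}{\widehat{\nabla}}

\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic integral submanifolds in arbitrary dimension]
{Biharmonic integral submanifolds in Sasakian space forms of
arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the proper-biharmonic integral $\mathcal{C}$-parallel
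submanifolds $M^m$ of a Sasakian space form $N^{2n+1}(c)$ for all
$2\leq m\leq n$ and all $c$. For $m=n$ we obtain a classification
without any parallelism assumption. If $R(X,Y)\varphi H=0$ for
$X,Y\perp\varphi H$, or if $|H|$ is constant and $\varphi H$ is a
Ricci eigenvector, then $M$ is locally a Calabi product, with explicit
radii, of two minimal integral submanifolds. In $N^7(c)$ it is enough
that $\varphi H$ be a Ricci eigenvector. We also find all
proper-biharmonic Lagrangian submanifolds with parallel normalized
mean curvature vector field in complex space forms.
\end{abstract}

\maketitle

\section{Introduction}

A map $\psi:M\to N$ between Riemannian manifolds is
\textit{biharmonic} when it is critical for the \textit{bienergy}
$$
E_2(\psi)=\frac12\int_M|\tau(\psi)|^2\ v_g,\qquad
\tau(\psi)=\trace\nabla d\psi .
$$
By a result of Jiang \cite{J}, this amounts to the equation
$$
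\tau_2(\psi)=-\Delta\tau(\psi)-\trace R^N(d\psi,\tau(\psi))d\psi=0.
$$
A submanifold is biharmonic when its inclusion is, and
\textit{proper-biharmonic} when, in addition, it is not minimal.

In Sasakian space forms, most classification results for biharmonic
integral submanifolds concern low dimensions. Sasahara \cite{S1,S2}
determined the proper-biharmonic integral surfaces of $N^5(c)$. Fetcu
and Oniciuc \cite{FO} then treated the $3$-dimensional integral
$\mathcal{C}$-parallel submanifolds of $N^7(c)$. Their proof goes
through the list of all $\mathcal{C}$-parallel submanifolds in this
dimension, due to Baikoussis, Blair and Koufogiorgos. An error in that
list was later found by Sasahara \cite{S3}, who supplied the missing
non-flat examples. In both \cite{FO} and \cite{S3} the flat examples
are described by a system of four polynomial equations, which is
solved only for $c=1$. In arbitrary dimension, the only classification
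known to us is that of the $H$-umbilical submanifolds \cite{S2}.

The picture is similar for Lagrangian submanifolds of complex space
forms. Examples coming from products were constructed in
\cite{FLMO,Z}. The parallel case in $\mathbb{C}P^3$ was settled in
\cite{FO,S3}, and the $H$-umbilical case in \cite{MU}, for parallel
normalized mean curvature vector field, and recently in \cite{S4} in
general.

This paper has two goals. The first is to extend the theorem of Fetcu
and Oniciuc to every dimension and codimension (Theorem
\ref{t:parallel}). The second is to replace, for submanifolds of
maximum dimension, the $\mathcal{C}$-parallelism by much weaker
hypotheses (Theorem \ref{t:main}). We prove that a proper-biharmonic
integral submanifold $M^n$ of $N^{2n+1}(c)$ whose curvature tensor
satisfies
$$
R(X,Y)\varphi H=0\quad\text{for all } X,Y\perp\varphi H
$$
is locally given, in the sphere $\Sp^{2n+1}(c)$, by
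$$
x=\frac{1}{\sqrt{1+b^2}}\big(\exp(\ii bt)\,y_1,\ b\exp(-\ii t/b)\,y_2\big),
\qquad pb^2+\frac{q}{b^2}=n+5-\frac{16}{c+3}.
$$
Here $p+q=n+1$, $pb^2\neq q$, and $y_1$, $y_2$ are arbitrary minimal
integral submanifolds of maximum dimension in $\Sp^{2p-1}(1)$ and
$\Sp^{2q-1}(1)$. The submanifold is not assumed to be complete or to
have constant mean curvature. The curvature condition is void for
$n=2$, and for $n=3$ it just says that $\varphi H$ is a Ricci
eigenvector. For any $n$, we reach the same conclusion when $\varphi
H$ is a Ricci eigenvector of constant length. We do not know whether,
for $n\geq3$, these hypotheses can be dropped altogether.

Section $2$ collects the facts we need on integral submanifolds and
Calabi products. In Section $3$ we study, in any codimension, the
biharmonic submanifolds whose mean curvature vector field is
$\mathcal{C}$-parallel. Section $4$ contains the rigidity results in
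maximum dimension. In Section $5$ we list the proper-biharmonic
$\mathcal{C}$-parallel submanifolds and, returning to $N^7(c)$, make
the flat examples explicit for every $c$. The last section deals with
Lagrangian submanifolds.

\medskip
\noindent\textbf{Conventions.} All objects are smooth, submanifolds are
connected and immersed, and ambient space forms are complete. We put
$\Delta=-\trace\nabla^2$ and $\langle F,G\rangle=\trace(FG)$ for
symmetric endomorphisms $F$ and $G$. A point is regarded as a minimal,
parallel, integral submanifold of dimension $0$. Throughout the paper
$$
\kappa=\frac{c+3}{4},\qquad c_m=\frac{16}{m+5-2\sqrt m}-3 .
$$

\section{Preliminaries}

\subsection{Integral submanifolds of a Sasakian space form}
We refer to \cite{B} for the material in this subsection. On a
Sasakian manifold $(N^{2n+1},\varphi,\xi,\eta,g)$ one has
$$
\nabla^N_X\xi=-\varphi X,\qquad
(\nabla^N_X\varphi)Y=g(X,Y)\xi-\eta(Y)X .
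$$
Vectors orthogonal to $\xi$ are called \textit{horizontal}. If
$N=N^{2n+1}(c)$ has constant $\varphi$-sectional curvature $c$, then,
for horizontal vectors,
\begin{equation}\label{e:RN}
\begin{split}
R^N(X,Y)Z={}&\kappa\{g(Y,Z)X-g(X,Z)Y\}\\
&+(\kappa-1)\{g(Z,\varphi Y)\varphi X-g(Z,\varphi X)\varphi Y
+2g(X,\varphi Y)\varphi Z\}.
\end{split}
\end{equation}

A submanifold $M^m$ is \textit{integral} if its tangent vectors are
horizontal. Then $m\leq n$, and the normal bundle splits orthogonally
as $\varphi TM\oplus\mathbb{R}\xi\oplus\mathcal{N}$, where
$\mathcal{N}$ is $\varphi$-invariant. For $m=n$ we have
$\mathcal{N}=0$, and $M$ is also called \textit{Legendrian}. Let $B$,
$A$ and $H$ be the second fundamental form, the shape operator and the
mean curvature vector field. We have $A_\xi=0$. For $X$ tangent to $M$
we write $A_X$ instead of $A_{\varphi X}$, so that
$$
B(X,Y)=\varphi A_XY+B'(X,Y),\qquad B'(X,Y)\in\mathcal{N}.
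$$
The \textit{cubic form} $C(X,Y,Z)=g(A_XY,Z)$ is totally symmetric, and
\begin{equation}\label{e:perp}
\nabla^\perp_X\varphi Y=\varphi\nabla_XY+g(X,Y)\xi+\varphi B'(X,Y),
\qquad\nabla^\perp_X\xi=-\varphi X .
\end{equation}
For a symmetric endomorphism $F$ of $TM$ we define the vector field
$C(F)$ by $g(C(F),X)=\langle F,A_X\rangle$, and we set $V=C(I)$. Thus
$\trace A_X=g(V,X)$, and
$$
H=H_1+H_2,\qquad H_1=\frac1m\varphi V,\qquad H_2\in\mathcal{N}.
$$

The submanifold $M$ is \textit{$\mathcal{C}$-parallel} if
$\nabla^\perp B$ takes its values in $\mathbb{R}\xi$. Likewise, $H$ is
\textit{$\mathcal{C}$-parallel} if $\nabla^\perp H$ takes its values
in $\mathbb{R}\xi$. The first condition implies the second. For $m=n$
they read $\nabla C=0$ and $\nabla V=0$, respectively.

\subsection{Calabi products in $\Sp^{2n+1}$}
Let $\Sp^{2n+1}(1)\subset\mathbb{C}^{n+1}$ be the unit sphere with its
canonical structure $(\varphi,\xi_0,\eta_0,g_0)$. Here $\xi_0=-\ii z$,
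and $\varphi$ is multiplication by $\ii$ on horizontal vectors. For
$c>-3$, let $\Sp^{2n+1}(c)$ be the same sphere with the same $\varphi$
and with
$$
\xi=\kappa\xi_0,\qquad
g=\kappa^{-1}g_0+\kappa^{-1}(\kappa^{-1}-1)\eta_0\otimes\eta_0 .
$$
By Tanno's theorem \cite{T}, this is the universal cover of any
$N^{2n+1}(c)$ with $c>-3$. Our local descriptions are always
understood after lifting to $\Sp^{2n+1}(c)$, and up to a unitary
transformation.

The Levi-Civita connections of $g$ and $g_0$ differ by the tensor
$(1-\kappa^{-1})(\eta_0(X)\varphi Y+\eta_0(Y)\varphi X)$, so they
agree on horizontal vector fields. Hence the two structures have the
same integral submanifolds, with the same $B$ and the same shape
operators in horizontal directions, and $\mathcal{C}$-parallelism has
the same meaning for both. Passing from $g_0$ to $g$ multiplies the
traces of bilinear forms on $M$, and so also $H$, by $\kappa$.

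Let $y_1:M_1^{p-1}\to\Sp^{2n_1+1}(1)$ and
$y_2:M_2^{q-1}\to\Sp^{2n_2+1}(1)$ be integral, with induced metrics
$g_j$ and second fundamental forms $B_j$, where $p,q\geq1$ and
$n_1+n_2=n-1$. Their \textit{Calabi product} with parameter $b>0$ (see
\cite{CLU,LW}) is the map $x:\mathbb{R}\times M_1\times
M_2\to\Sp^{2n+1}$,
\begin{equation}\label{e:calabi}
x=\frac{1}{\sqrt{1+b^2}}\big(\exp(\ii bt)\,y_1,\ b\exp(-\ii t/b)\,y_2\big).
\end{equation}
Its dimension is $m=p+q-1$. Exchanging the factors replaces $(p,q,b)$
by $(q,p,1/b)$. Put
$$
b_1=b,\quad b_2=-\frac1b,\quad r_1=\frac{1}{\sqrt{1+b^2}},\quad
r_2=br_1,\quad x_j=r_j\exp(\ii b_jt)\,y_j .
$$
Then $x=x_1+x_2$ is an integral immersion into $\Sp^{2n+1}(1)$ with
metric $dt^2+r_1^2g_1+r_2^2g_2$. The unit vector field $e=\partial_t$
is parallel, $\varphi e=-(b_1x_1+b_2x_2)$, and
$x-r_j^{-2}x_j=b_j\varphi e$. Differentiating \eqref{e:calabi} twice we
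get, for $X$ and $Y$ tangent to $M_j$,
\begin{equation}\label{e:Bcalabi}
\begin{gathered}
B(e,e)=(b_1+b_2)\varphi e,\qquad B(e,X)=b_j\varphi X,\qquad
B(TM_1,TM_2)=0,\\
B(X,Y)=b_jg_0(X,Y)\varphi e+r_j\exp(\ii b_jt)\,B_j(X,Y).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:calabi}
For a Calabi product in $\Sp^{2n+1}(1)$ the following hold:
\begin{enumerate}
\item $H$ is a multiple of $\varphi e$ if and only if $y_1$ and $y_2$
are minimal. In this case $H$ is $\mathcal{C}$-parallel and
$$
mH=\Big(pb-\frac qb\Big)\varphi e,\qquad
\trace B(\cdot,A_H\cdot)=\Big(pb^2+\frac{q}{b^2}-2\Big)H;
$$
\item if $y_1$ and $y_2$ are Legendrian, then $x$ is
$\mathcal{C}$-parallel if and only if both $y_1$ and $y_2$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:Bcalabi},
$$
mH=(pb_1+qb_2)\varphi e+r_1^{-1}\exp(\ii b_1t)\,\tau(y_1)
+r_2^{-1}\exp(\ii b_2t)\,\tau(y_2),
$$
and the three terms are mutually orthogonal. Suppose that the factors
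are minimal. Since $\nabla e=0$ and $B'(\cdot,e)=0$, formula
\eqref{e:perp} shows that $H$ is $\mathcal{C}$-parallel. Moreover,
$$
\trace B(\cdot,A_e\cdot)=\big((b_1+b_2)^2+(p-1)b_1^2+(q-1)b_2^2\big)\varphi e,
$$
which gives (1). For (2), note that $C$ is the sum of a parallel
tensor and of the cubic forms of the factors, multiplied by $r_1^2$
and $r_2^2$.
\end{proof}

\section{Biharmonic integral submanifolds with $\mathcal{C}$-parallel
mean curvature vector field}

Let $M^m$ be an integral submanifold of $N^{2n+1}(c)$. From
\eqref{e:RN} we get
$$
\trace R^N(\cdot,H)\cdot=-m\kappa H-3(\kappa-1)H_1,
$$
which is normal to $M$. The usual splitting of the bitension field
into its normal and tangent parts (see, for instance,
\cite[Section 3]{FO}) shows that $M$ is biharmonic if and only if
\begin{equation}\label{e:bih}
\begin{cases}
\Delta^\perp H+\trace B(\cdot,A_H\cdot)=m\kappa H+3(\kappa-1)H_1\\
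4\trace A_{\nabla^\perp_{(\cdot)}H}(\cdot)+m\grad|H|^2=0 .
\end{cases}
\end{equation}
The next statement extends a criterion of \cite{FO} to arbitrary
codimension.

\begin{proposition}\label{p:criterion}
Let $M^m$ be a non-minimal integral submanifold of $N^{2n+1}(c)$ with
$\mathcal{C}$-parallel mean curvature vector field. Then $M$ is
biharmonic if and only if $c>-3$ and, when $M$ is viewed locally in
$\Sp^{2n+1}(1)$,
\begin{equation}\label{e:criterion}
\trace B(\cdot,A_H\cdot)=mH+\Big(3-\frac4\kappa\Big)H_1 .
\end{equation}
\end{proposition}

\begin{proof}
We first work in $N^{2n+1}(c)$. By \eqref{e:perp},
$\nabla^\perp_XH=g(H,\varphi X)\xi$. So $|H|$ is constant and, as
$A_\xi=0$, the second equation of \eqref{e:bih} holds. If $\{X_i\}$ is
a geodesic frame at a point, then, at that point,
$\sum_iX_i(g(H,\varphi X_i))=mg(H,\varphi H_2)=0$. Hence $\Delta^\perp
H=\sum_ig(H,\varphi X_i)\varphi X_i=H_1$, and the first equation
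becomes
$$
\trace B(\cdot,A_H\cdot)=m\kappa H+(3\kappa-4)H_1 .
$$
It implies $0<|A_H|^2=m\kappa|H|^2+(3\kappa-4)|H_1|^2$, and so
$\kappa>0$. In terms of $g_0$ it reads \eqref{e:criterion}.
\end{proof}

The splitting argument in the following proof is close to the one used
by Li and Wang \cite{LW} to characterize Lagrangian Calabi products.

\begin{proposition}\label{p:split}
Let $\lambda$ be a constant and $x:M^m\to\Sp^{2n+1}(1)$ a non-minimal
integral immersion. The following are equivalent:
\begin{enumerate}
\item $H$ is $\mathcal{C}$-parallel, $\varphi H$ is tangent to $M$ and
$\trace B(\cdot,A_H\cdot)=\lambda H$;
\item locally, $x$ is a Calabi product of two minimal integral
immersions, with $pb^2+qb^{-2}=\lambda+2$ and $pb^2\neq q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{l:calabi} shows that (2) implies (1). Assume (1). Then
$mH=\varphi V$, and \eqref{e:perp} gives $\nabla V=0$ and
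$B'(\cdot,V)=0$. Write $V=he$, where $h$ is a positive constant and
$|e|=1$. The $\varphi TM$-component of the equation in (1) is
$C(A_e)=\lambda e$. As $e$ is parallel, the Gauss equation yields
$$
0=\Ric e=(m-1)e+hA_ee-C(A_e).
$$
Hence $A_ee=ae$ for a constant $a$. Let $P$ be the restriction of
$A_e$ to $e^\perp$. For $X\perp e$, the Gauss equation also gives
$$
0=R(X,e)e=(I+aP-P^2)X .
$$
Define $b>0$ by $a=b-1/b$. Then $e^\perp=\D_1\oplus\D_2$, where
$\D_1=\ker(P-b)$ and $\D_2=\ker(P+1/b)$ have constant ranks, say $p-1$
and $q-1$.

The derivatives of $e$, as a map into $\mathbb{C}^{n+1}$, are
$de(e)=\ii ae-x$ and $de(X)=\ii PX$ for $X\perp e$. Choose a local
function $t$ with $\grad t=e$ and put
$$
y_1=\frac{\exp(-\ii bt)}{\sqrt{1+b^2}}(x-\ii be),\qquad
y_2=\frac{\exp(\ii t/b)}{\sqrt{1+b^2}}(bx+\ii e).
$$
These vectors are orthonormal for the Hermitian product, and
$$
\sqrt{1+b^2}\,x=\exp(\ii bt)\,y_1+b\exp(-\ii t/b)\,y_2 .
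$$
We have $dy_1(e)=dy_2(e)=0$ and, for $X\perp e$,
$$
dy_1(X)=\frac{\exp(-\ii bt)}{\sqrt{1+b^2}}(I+bP)X,\qquad
dy_2(X)=\frac{\exp(\ii t/b)}{\sqrt{1+b^2}}(b-P)X .
$$
Thus $dy_j$ has kernel $\D_j^\perp$ and its image is Hermitian
orthogonal to $y_j$. Locally, the image of $y_j$ is therefore an
integral submanifold $M_j$ of the unit sphere, and $(t,y_1,y_2)$ is a
local diffeomorphism from $M$ to $\mathbb{R}\times M_1\times M_2$. In
particular $y_1$ and $y_2$ vary independently, so that, after
shrinking, $M_1$ and $M_2$ span orthogonal complex subspaces. This
proves that $x$ is a Calabi product with $\partial_t=e$. Since $H$ is
a non-zero multiple of $\varphi e$, Lemma \ref{l:calabi} gives the
rest of (2).
\end{proof}

Taking $\lambda=m+3-4/\kappa$ we obtain

\begin{theorem}\label{t:pmc}
Let $M^m$, $2\leq m\leq n$, be an integral submanifold of
$N^{2n+1}(c)$. Then $M$ is proper-biharmonic, with $H$
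$\mathcal{C}$-parallel and $\varphi H$ tangent to $M$, if and only if
$c\geq c_m$ and $M$ is locally a Calabi product \eqref{e:calabi} of
two minimal integral submanifolds, where
\begin{equation}\label{e:b}
p+q=m+1,\qquad pb^2+\frac{q}{b^2}=m+5-\frac{16}{c+3},\qquad pb^2\neq q .
\end{equation}
\end{theorem}

\begin{proof}
Apply Propositions \ref{p:criterion} and \ref{p:split}. The bound on
$c$ follows from $c>-3$ and $pb^2+qb^{-2}\geq2\sqrt{pq}\geq2\sqrt m$.
\end{proof}

\begin{remark}\label{r:roots}
Let $\Lambda=m+5-\frac{16}{c+3}$. The second equation of \eqref{e:b}
has solutions exactly when $\Lambda\geq2\sqrt{pq}$, namely
$$
b^2=\frac{\Lambda\pm\sqrt{\Lambda^2-4pq}}{2p}.
$$
The excluded value $q/p$ is a root only if $\Lambda=m+1$, that is, only
if $c=1$. For $c=1$ the last two conditions of \eqref{e:b} reduce to
$b=1$ and $p\neq q$. The choice $(p,q)=(m,1)$ gives examples for every
$c\geq c_m$. When $m=n$ and $y_1$ is totally geodesic, these are the
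$H$-umbilical examples of \cite{S2}, where the constant $c_n$ already
appears. Compact factors and a rational $b^2$ give compact examples.
\end{remark}

\section{Biharmonic integral submanifolds of maximum dimension}

In this section $m=n\geq2$, so that $V=-n\varphi H$. The Codazzi
equation says that $\nabla C$ is totally symmetric, and the Gauss
equation is
\begin{equation}\label{e:gauss}
R(X,Y)Z=\kappa\{g(Y,Z)X-g(X,Z)Y\}+[A_X,A_Y]Z .
\end{equation}
Taking traces, we see that $T=\nabla V$ is symmetric and that
\begin{equation}\label{e:ric}
\Ric V=(n-1)\kappa V+A_VV-C(A_V).
\end{equation}
Our starting point is that the $\varphi TM$-component of the
biharmonic equation can be replaced by an algebraic condition.

\begin{proposition}\label{p:system}
An integral submanifold $M^n$ of $N^{2n+1}(c)$ is biharmonic if and
only if
\begin{equation}\label{e:system}
\begin{cases}
\Div V=0\\
2C(A_V)-A_VV=\mu V\\
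2C(T)+TV=0,
\end{cases}
\end{equation}
where $\mu=2(n+1)\kappa-4$.
\end{proposition}

\begin{proof}
From \eqref{e:perp} we get $\Delta^\perp\varphi V=\varphi(\Delta
V+V)-2(\Div V)\xi$. The first equation of \eqref{e:bih} is therefore
equivalent to
$$
\Div V=0,\qquad\Delta V+C(A_V)=((n+3)\kappa-4)V .
$$
Since $T$ is symmetric, the Ricci identity gives $-\Delta V=\grad\Div
V+\Ric V$. Using \eqref{e:ric} we arrive at the first two equations of
\eqref{e:system}. As $A_\xi=0$ and $\grad|V|^2=2TV$, the third one is
the second equation of \eqref{e:bih}.
\end{proof}

From here up to the end of the proof of Proposition \ref{p:curv} we
use only \eqref{e:gauss}, the symmetry of $C$ and $\nabla C$, and the
system \eqref{e:system} with some constant $\mu\leq2(n+1)\kappa$. This
will be needed in Section $6$.

Equations \eqref{e:ric} and \eqref{e:system} imply
$$
2\Ric V=A_VV+(2(n-1)\kappa-\mu)V .
$$
Hence the three conditions
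\begin{equation}\label{e:chen}
\Ric V\parallel V,\qquad A_VV\parallel V,\qquad
\trace B(\cdot,A_H\cdot)\parallel H
\end{equation}
are equivalent. The last of them is the definition of a \textit{Chen
submanifold}.

Assume that \eqref{e:system} and \eqref{e:chen} hold. On the open set
where $V\neq0$ we write
$$
V=he,\qquad h=|V|,\qquad A_ee=ae,\qquad\D=e^\perp,\qquad W=\nabla_ee .
$$
Let $P$ and $S$ be the endomorphisms of $\D$ given by $PX=A_eX$ and
$SX=\nabla_Xe$, and put $\sigma=\trace S$. Let $K$ be the restriction
of $C$ to $\D$. We define $K_X$ and $K(F)$ by $g(K_XY,Z)=K(X,Y,Z)$ and
$g(K(F),X)=\langle F,K_X\rangle$. From $\trace A_X=g(V,X)$ we get
$$
\trace P=h-a,\qquad\trace K_X=0 .
$$
Finally, $\hn$ denotes the connection induced on the bundle $\D$, and
$\{X_\alpha\}$ an orthonormal basis of $\D$.

\begin{lemma}\label{l:structure}
The endomorphism $S$ is symmetric and commutes with $P$. For
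$X,Y,Z\in\D$ we have
\begin{gather}
X(h)=h\,g(W,X),\qquad e(h)=-h\sigma,\label{e:dh}\\
2a^2+2|P|^2-ah=\mu,\label{e:alg}\\
2\langle P,S\rangle=(2a+h)\sigma,\qquad2K(S)=-(4P+h)W,\label{e:tan}\\
X(a)=g((a-2P)W,X),\qquad e(a)=a\sigma,\label{e:da}\\
\hn_eP=(a-2P)S+K_W,\label{e:dP}\\
\sum_\alpha(\hn_{X_\alpha}K)(X_\alpha,Y,Z)
=g\big((h-a)SY-\sigma PY,Z\big).\label{e:divK}
\end{gather}
Moreover, the restriction $E$ of $\nabla_eC$ to $\D$ is totally
symmetric, and
\begin{align}
E(X,Y,Z)&=g((\hn_XP)Y,Z)-K(SX,Y,Z),\label{e:E1}\\
E(X,Y,Z)&=(\hn_eK)(X,Y,Z)+\sum_{\mathrm{cyc}}g(W,X)g(PY,Z),\label{e:E2}
\end{align}
where the sum runs over the cyclic permutations of $X,Y,Z$.
\end{lemma}

\begin{proof}
We have $TX=X(h)e+hSX$ and $Te=e(h)e+hW$. Since $T$ is symmetric and
trace-free, $S$ is symmetric and \eqref{e:dh} holds. Equation
\eqref{e:alg} is the $e$-component of the second equation of
\eqref{e:system}. The third equation of \eqref{e:system} gives
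\eqref{e:tan}, because
$$
C(T)=h\{(\langle P,S\rangle-a\sigma)e+2PW+K(S)\},\qquad
TV=h^2(W-\sigma e).
$$

Let $U$ be any tangent vector. Using $\nabla_UY=\hn_UY-g(\nabla_Ue,Y)e$
and $C(e,e,Y)=0$, we find
\begin{align*}
(\nabla_UC)(e,e,e)&=U(a),\\
(\nabla_UC)(e,e,Z)&=g((a-2P)\nabla_Ue,Z),\\
(\nabla_UC)(e,Y,Z)&=g((\hn_UP)Y,Z)-K(\nabla_Ue,Y,Z),\\
(\nabla_UC)(X,Y,Z)&=(\hn_UK)(X,Y,Z)
+\sum_{\mathrm{cyc}}g(\nabla_Ue,X)g(PY,Z).
\end{align*}
By the symmetry of $\nabla C$, each of the first three lines with
$U\in\D$ can be compared to the next line with $U=e$. This gives, in
turn, the first equation of \eqref{e:da}, equation \eqref{e:dP}, and
the two expressions of $E$. In \eqref{e:dP} the terms $\hn_eP$, $aS$
and $K_W$ are symmetric, so $PS=SP$. By \eqref{e:tan}, the trace of
\eqref{e:dP} is $e(h-a)=-(a+h)\sigma$, whence $e(a)=a\sigma$.

Finally, since $K$ is trace-free, the fourth line gives
\begin{align*}
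\sum_\alpha(\nabla_{X_\alpha}C)(X_\alpha,Y,Z)
&=\sum_\alpha(\hn_{X_\alpha}K)(X_\alpha,Y,Z)+g(\sigma PY+2PSY,Z),\\
\sum_\alpha(\nabla_YC)(X_\alpha,X_\alpha,Z)&=g((h-a)SY+2PSY,Z).
\end{align*}
The left-hand sides are equal, and \eqref{e:divK} follows.
\end{proof}

\begin{proposition}\label{p:cmc}
If \eqref{e:system} and \eqref{e:chen} hold and $|V|$ is a positive
constant, then $\kappa>0$ and $\nabla V=0$.
\end{proposition}

\begin{proof}
As $-\Delta V=\Ric V$ and $|V|$ is constant, we have $g(\Ric
V,V)=-|T|^2$. By \eqref{e:ric} and \eqref{e:system} this means
$$
|T|^2+|A_V|^2=(\mu-(n-1)\kappa)h^2\leq(n+3)\kappa h^2 .
$$
Since $\trace A_V=h^2\neq0$, it follows that $\kappa>0$.

By \eqref{e:dh} we have $W=0$ and $\sigma=0$, and then \eqref{e:da}
shows that $a$ is constant. For $X\in\D$, the definition of the
curvature and \eqref{e:gauss} give
$$
-(\hn_eS)X-S^2X=R(X,e)e=(\kappa+aP-P^2)X .
$$
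Consider the endomorphism $\Theta=S+\ii(P-\frac a2)$ of
$\D\otimes\mathbb{C}$. Because $PS=SP$, the last equation and
\eqref{e:dP} combine into the Riccati equation
$$
\hn_e\Theta=-\Theta^2-\omega,\qquad\omega=\kappa+\frac{a^2}{4}>0 .
$$
The functions $t_j=\trace\Theta^j$ therefore satisfy
$$
e(t_j)=-j(t_{j+1}+\omega t_{j-1}),\qquad j\geq1 .
$$
Now $t_0=n-1$ and $t_1=\ii(h-\frac{n+1}{2}a)$ are constant. By
induction, every $t_j$ is constant and $t_{j+1}+\omega t_{j-1}=0$. In
other words, $f(\Theta)(\Theta^2+\omega)$ is trace-free for every
polynomial $f$. Thus $\Theta^2+\omega$ is nilpotent, and the
eigenvalues of $\Theta$ belong to $\{\pm\ii\sqrt\omega\}$. The
endomorphisms $S$ and $P$ are simultaneously diagonalizable, so the
eigenvalues of $S$ are the real parts of those of $\Theta$. Hence
$S=0$ and $\nabla V=0$.
\end{proof}

\begin{proposition}\label{p:curv}
Suppose that \eqref{e:system} holds and that $R(X,Y)V=0$ whenever
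$X,Y\perp V$. Then \eqref{e:chen} holds and $|V|$ is constant.
\end{proposition}

\begin{proof}
We work on the open set $\Omega$ where $V\neq0$. For $X\in\D$ we have
$g(\Ric e,X)=\sum_\alpha g(R(X_\alpha,X)e,X_\alpha)=0$. This is
\eqref{e:chen}, and so Lemma \ref{l:structure} applies. By
\eqref{e:gauss}, the hypothesis now reads
$$
K(PX,Y,Z)=K(X,PY,Z),\qquad X,Y,Z\in\D .
$$
Thus $K$ vanishes as soon as two of its arguments lie in different
eigenspaces of $P$.

Near each point of an open dense subset of $\Omega$ we can write
$P=\sum_j\beta_j\Pi_j$, with distinct smooth eigenvalues $\beta_j$ and
smooth orthogonal projections $\Pi_j$ onto the eigenspaces $\D_j$. If
$X\in\D_i$, then $K_X=\Pi_iK_X\Pi_i$, and this endomorphism is
trace-free. Hence $K(\Pi_j)=0$ for every $j$. Also
$\Pi_i(\hn_U\Pi_j)\Pi_i=0$ for all $i$ and $j$, so that
$K(\hn_U\Pi_j)=0$. Differentiating $K(\Pi_j)=0$ we conclude that
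\begin{equation}\label{e:blocks}
K(\Pi_j)=0,\qquad(\hn_UK)(\Pi_j)=0
\end{equation}
for every $j$ and every tangent vector $U$.

\medskip
\noindent\textbf{Step 1: $W=0$.} Suppose that, for some $j$, the
vector field $X=\Pi_jW$ has no zeros on some open set. Let
$\beta=\beta_j$, and let $Y_1,\dots,Y_d$ be an orthonormal basis of
$\D_j$. Note that $g(W,X)=|X|^2$, and that
$g((\hn_UP)Y,Z)=U(\beta)g(Y,Z)$ for $Y,Z\in\D_j$. We compute one trace
of the symmetric tensor $E$ in three ways. From \eqref{e:E2} and
\eqref{e:blocks},
$$
\sum_kE(X,Y_k,Y_k)=(d+2)\beta|X|^2 .
$$
From \eqref{e:E1} and \eqref{e:blocks},
$$
\sum_kE(X,Y_k,Y_k)=d\cdot X(\beta).
$$
From \eqref{e:E1} and \eqref{e:tan},
$$
\sum_kE(Y_k,Y_k,X)=X(\beta)-g(K(S),X)
=X(\beta)+\Big(2\beta+\frac h2\Big)|X|^2 .
$$
Comparing the three results we obtain
$$
X(\beta)=\Big(1+\frac2d\Big)\beta|X|^2,\qquad
h=\frac{2(d+1)(d-2)}{d}\,\beta .
$$
It follows that $X(h)=(1+\frac2d)h|X|^2$. But $X(h)=h|X|^2$ by
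\eqref{e:dh}, and $h>0$. This contradiction proves that $W=0$.

\medskip
\noindent\textbf{Step 2: $\sigma=0$.} By \eqref{e:blocks} we have
$(\hn_UK)(P)=0$. Contracting \eqref{e:divK} with $P$ we get
$(h-a)\langle P,S\rangle=\sigma|P|^2$. By \eqref{e:alg} and
\eqref{e:tan}, this becomes
$$
0=\sigma\{(h-a)(2a+h)-(\mu+ah-2a^2)\}=\sigma(h^2-\mu).
$$
If $\sigma\neq0$ on an open set, then $h$ is constant there, which
contradicts $e(h)=-h\sigma$.

\medskip
By \eqref{e:dh} and continuity, $h$ is constant on each component of
$\Omega$. Such a component is then closed in $M$, and so it is all of
$M$.
\end{proof}

We are ready to prove the main result of this section.

\begin{theorem}\label{t:main}
Let $M^n$, $n\geq2$, be a proper-biharmonic integral submanifold of a
Sasakian space form $N^{2n+1}(c)$. The following are equivalent:
\begin{enumerate}
\item $R(X,Y)\varphi H=0$ for all tangent vectors $X$, $Y$ orthogonal
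to $\varphi H$;
\item $|H|$ is constant and $\varphi H$ is an eigenvector of the Ricci
operator;
\item $H$ is $\mathcal{C}$-parallel;
\item $c\geq c_n$ and, locally, $M$ is the Calabi product
\eqref{e:calabi} of two minimal Legendrian submanifolds of
$\Sp^{2p-1}(1)$ and $\Sp^{2q-1}(1)$, where
$$
p+q=n+1,\qquad pb^2+\frac{q}{b^2}=n+5-\frac{16}{c+3},\qquad pb^2\neq q .
$$
\end{enumerate}
Conversely, every Calabi product as in $(4)$ is proper-biharmonic.
\end{theorem}

\begin{proof}
Proposition \ref{p:curv} shows that (1) implies (2), and Proposition
\ref{p:cmc} that (2) implies (3). If (3) holds, then $V$ is parallel,
and (1) follows. The equivalence of (3) and (4) and the converse are
given by Theorem \ref{t:pmc}. The factors are Legendrian because
$p-1\leq n_1$, $q-1\leq n_2$ and $p+q=n_1+n_2+2$.
\end{proof}

\begin{corollary}\label{c:classes}
A proper-biharmonic integral submanifold $M^n$ of $N^{2n+1}(c)$ is as
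in Theorem \ref{t:main}$(4)$ in each of the following cases:
\begin{enumerate}
\item $M$ is a Chen submanifold, and either $n=3$ or $M$ is locally
conformally flat;
\item the cubic form satisfies $R\cdot C=0$;
\item $M$ is Einstein and has constant mean curvature;
\item $M$ has constant sectional curvature.
\end{enumerate}
In the third case $M$ is Ricci-flat, and in the fourth it is flat and
$\mathcal{C}$-parallel.
\end{corollary}

\begin{proof}
For $n=2$, condition (1) of the Theorem always holds. If $n\geq3$ and
the Weyl tensor vanishes, then $R(X,Y)e=0$ for every Ricci eigenvector
$e$ and all $X,Y\perp e$. This covers cases (1) and (4). In case (2),
taking a trace gives $R(X,Y)V=0$. In case (3), condition (2) of the
Theorem holds.

As $V$ is parallel and non-zero, the Einstein constant in (3) and the
sectional curvature in (4) vanish. If $M$ is flat, the Codazzi
equation and $\nabla V=0$ give $\Delta C=0$, while
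$|C|^2=n(n-1)\kappa+|V|^2$ is constant by \eqref{e:gauss}. Hence
$\nabla C=0$.
\end{proof}

\begin{remark}
Besides being void for surfaces, condition (1) of Theorem \ref{t:main}
holds for $H$-umbilical submanifolds, since these have $A_ee=ae$ and
$K=0$. So the Theorem contains the classification of the
proper-biharmonic submanifolds in these two classes, due to Sasahara
\cite{S1,S2}. By Lemma \ref{l:calabi}, any minimal factor which is not
$\mathcal{C}$-parallel gives an example which is not
$\mathcal{C}$-parallel.
\end{remark}

\section{Biharmonic integral $\mathcal{C}$-parallel submanifolds of
$N^{2n+1}(c)$}

We call \textit{elementary} the following minimal
$\mathcal{C}$-parallel Legendrian submanifolds of $\Sp^{2d-1}(1)$:
\begin{itemize}
\item a point, for $d=1$, and the great sphere
$\Sp^{d-1}\subset\mathbb{R}^d$, for $d\geq2$;
\item the horizontal lifts of the standard parallel Lagrangian
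immersions of
$$
SU(k)/SO(k),\qquad SU(k),\qquad SU(2k)/Sp(k),\qquad E_6/F_4
$$
into $\mathbb{C}P^{d-1}(4)$, where $k\geq3$ and $d=\frac{k(k+1)}2$,
$k^2$, $k(2k-1)$, $27$, respectively.
\end{itemize}
A Lagrangian submanifold of $\mathbb{C}P^{d-1}(4)$ and its local
horizontal lift have the same metric and the same cubic form. The
classification of the parallel Lagrangian submanifolds, due to Naitoh,
in the form given by Dillen, Li, Vrancken and Wang, can therefore be
stated as follows.

\begin{theorem}[\cite{DLVW,N1}]\label{t:naitoh}
A $\mathcal{C}$-parallel Legendrian submanifold of $\Sp^{2d-1}(1)$ is
locally either elementary, or a Calabi product of two
$\mathcal{C}$-parallel Legendrian submanifolds, which may be points.
\end{theorem}

By iteration, these submanifolds are locally exactly those of the form
\begin{equation}\label{e:iterated}
x=\big(\rho_1\exp(\ii t_1)\,z_1,\dots,\rho_l\exp(\ii t_l)\,z_l\big),
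\qquad\sum_j\rho_j^2t_j=0,
\end{equation}
where $z_j$ is elementary in $\Sp^{2d_j-1}(1)$, $\sum_jd_j=d$, and the
$\rho_j$ are positive constants with $\sum_j\rho_j^2=1$. The cylinder
$\exp(\ii s)\,x$ is locally the Riemannian product of the cylinders
$\rho_j\exp(\ii s_j)\,z_j$, and its $j$-th component is an
eigenfunction of the Laplacian with eigenvalue $d_j/\rho_j^2$. Since
$\Delta(\exp(\ii s)\,x)=\exp(\ii s)(\Delta x+x)$, we see that
\begin{equation}\label{e:minimal}
x\text{ is minimal if and only if }\rho_j^2=d_j/d\text{ for all }j .
\end{equation}

To deal with higher codimension we need the following reduction. It is
the Sasakian form of another result of Naitoh \cite{N2}, and we include
a short proof.

\begin{proposition}\label{p:reduction}
Let $M^m$, $m\geq2$, be an integral $\mathcal{C}$-parallel submanifold
of $\Sp^{2n+1}(1)$. Up to a unitary transformation, either $M$ is
Legendrian in $\Sp^{2m+1}(1)\subset\mathbb{C}^{m+1}$, or $C=0$ and $M$
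is a parallel submanifold of $\Sp^n=\Sp^{2n+1}\cap\mathbb{R}^{n+1}$.
\end{proposition}

\begin{proof}
Let $\overline\nabla$ be the connection induced on the horizontal
normal vectors, so that
$\nabla^\perp_X\zeta=\overline\nabla_X\zeta+g(\zeta,\varphi X)\xi$. By
hypothesis $\overline\nabla B=0$. Hence the values of $B$ span a
$\overline\nabla$-parallel subbundle $\mathcal{B}$. From \eqref{e:perp}
we get
$$
(\nabla_XC)(Y,Z,U)=g(B'(Y,Z),\varphi B'(X,U)).
$$
This tensor is symmetric in $Y,Z,U$ and in $X,U$, so it is totally
symmetric. It also changes sign when the pairs $(X,U)$ and $(Y,Z)$ are
exchanged. Thus it vanishes: $\nabla C=0$, and the span $\mathcal{B}'$
of the values of $B'$ is orthogonal to $\varphi\mathcal{B}'$.

If $C=0$, then $\mathcal{B}=\mathcal{B}'$. The real subspace
$L=\mathbb{R}x\oplus TM\oplus\mathcal{B}$ of $\mathbb{C}^{n+1}$ is
constant along $M$ and is orthogonal to $\ii L$. This is the second
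alternative.

Otherwise $C$ has no zeros. The Ricci equation shows that the
curvature of $\overline\nabla$ is
$$
\overline R(X,Y)\zeta=B(X,A_\zeta Y)-B(Y,A_\zeta X)
+g(\zeta,\varphi Y)\varphi X-g(\zeta,\varphi X)\varphi Y .
$$
As it preserves $\mathcal{B}$, we have $g(\zeta,\varphi Y)\varphi
X-g(\zeta,\varphi X)\varphi Y\in\mathcal{B}$ for all
$\zeta\in\mathcal{B}$. Choose $\zeta\in\mathcal{B}$ whose component
$\varphi Y$ in $\varphi TM$ is not zero. We obtain $\varphi
X\in\mathcal{B}$ for all $X\perp Y$. Since $m\geq2$, we can next take
$\zeta=\varphi X$ with $0\neq X\perp Y$, and we find $\varphi
Y\in\mathcal{B}$. So $\mathcal{B}=\varphi TM\oplus\mathcal{B}'$. Now
$\overline\nabla_X\varphi Y=\varphi\nabla_XY+\varphi B'(X,Y)$ belongs
to $\mathcal{B}$ for all vector fields $X$ and $Y$, whence
$\varphi\mathcal{B}'\subset\mathcal{B}'$. Therefore $B'=0$, and the
complex span of $x$ and $TM$ is constant along $M$.
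\end{proof}

\begin{theorem}\label{t:parallel}
An integral submanifold $M^m$, $2\leq m\leq n$, of a Sasakian space
form $N^{2n+1}(c)$ is $\mathcal{C}$-parallel and proper-biharmonic if
and only if either
\begin{enumerate}
\item $c\geq c_m$ and, locally, $M$ lies in
$\Sp^{2m+1}(c)\subset\Sp^{2n+1}(c)$ and is given by
\eqref{e:iterated}, where, for some $k$ with $1\leq k<l$,
$$
\rho_j^2=\frac{d_j}{p(1+b^2)}\quad(j\leq k),\qquad
\rho_j^2=\frac{d_jb^2}{q(1+b^2)}\quad(j>k),
$$
and the numbers $p=\sum_{j\leq k}d_j$, $q=\sum_{j>k}d_j$ and $b$
satisfy \eqref{e:b};

\noindent or

\item $c>-3$, $m<n$ and, locally, $M$ lies in
$\Sp^{2n+1}(c)\cap\mathbb{R}^{n+1}$ and is given by
$$
x=\frac{1}{\sqrt2}(y_1,y_2),
$$
where $y_1$ and $y_2$ are parallel minimal submanifolds, of different
dimensions, of the unit spheres $\Sp^{n_1}$ and $\Sp^{n_2}$, with
$n_1+n_2=n-1$. One of them may be a point.
\end{enumerate}
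\end{theorem}

\begin{proof}
By Proposition \ref{p:criterion} we may assume $c>-3$, work in
$\Sp^{2n+1}(1)$, and replace biharmonicity by \eqref{e:criterion}. We
follow the two alternatives of Proposition \ref{p:reduction}.

\medskip
\noindent\textbf{Case I.} Let $M$ be Legendrian in $\Sp^{2m+1}$, so
that $\varphi H$ is tangent. By Theorem \ref{t:pmc} and Lemma
\ref{l:calabi}, $M$ is $\mathcal{C}$-parallel and proper-biharmonic if
and only if it is locally a Calabi product, satisfying \eqref{e:b}, of
two minimal $\mathcal{C}$-parallel Legendrian submanifolds. Applying
\eqref{e:iterated} and \eqref{e:minimal} to each factor we get (1).

\medskip
\noindent\textbf{Case II.} Let $M$ be parallel and non-minimal in
$\Sp^n$. Then $H_1=0$, and \eqref{e:criterion} reads $\trace
B(\cdot,A_\nu\cdot)=m\nu$, where $\nu=H/|H|$. This is the biharmonic
equation in $\Sp^n$, and its parallel solutions are known from the
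work of Balmu\c{s} and Oniciuc \cite{BO}. Here is a direct argument.

The operator $A_\nu$ is parallel. Let $a_j$ be its distinct
eigenvalues, $\mathcal{E}_j$ its eigenspaces, and $\tau_j$ the trace of
$B$ on $\mathcal{E}_j$. For $i\neq j$, the Ricci equation gives
$B(\mathcal{E}_i,\mathcal{E}_j)=0$. As the $\mathcal{E}_j$ are
parallel, the Gauss equation then gives $g(B(X,X),B(Y,Y))=-1$ for unit
vectors $X\in\mathcal{E}_i$ and $Y\in\mathcal{E}_j$. If $M$ is
biharmonic, then
\begin{equation}\label{e:taus}
\sum_j\tau_j=m|H|\nu,\qquad\sum_ja_j\tau_j=m\nu,
\end{equation}
and so $\sum_j(a_j-a_i)\tau_j=m(1-a_i|H|)\nu$. The inner product with
$B(X,X)$ yields $m(a_i-|H|)=ma_i(1-a_i|H|)$, that is, $a_i^2=1$.

The orthonormal vectors $y_1=(x-\nu)/\sqrt2$ and $y_2=(x+\nu)/\sqrt2$
have differentials $(I+A_\nu)/\sqrt2$ and $(I-A_\nu)/\sqrt2$. As in
the proof of Proposition \ref{p:split}, $x=(y_1+y_2)/\sqrt2$ is
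locally a product of two immersions into orthogonal subspaces. Let
$m_1$ and $m_2$ be their dimensions. By \eqref{e:taus}, the traces of
$B$ along the two factors are multiples of $\nu$, which means that
$y_1$ and $y_2$ are minimal. They are parallel because $x$ is, and
$m_1-m_2=m|H|\neq0$.

Conversely, a product as in (2) is parallel in $\Sp^n$, and hence
$\mathcal{C}$-parallel in $\Sp^{2n+1}$. With $\nu=(-y_1,y_2)/\sqrt2$,
the traces of $B$ along the factors are $m_1\nu$ and $-m_2\nu$. So
$mH=(m_1-m_2)\nu\neq0$ and $\trace B(\cdot,A_\nu\cdot)=m\nu$.
\end{proof}

The parallel submanifolds of spheres, which appear in the second case,
were classified by Ferus \cite{F}. We now return to the dimension
considered in \cite{FO}.

\begin{corollary}\label{c:seven}
An integral submanifold $M^3$ of $N^7(c)$ is proper-biharmonic and
satisfies $\Ric\varphi H\parallel\varphi H$ if and only if, locally,
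either
\begin{enumerate}
\item $c\geq c_3=\frac{8\sqrt3-7}{13}$ and
$$
x=\frac{\big(\exp(\ii bt)\,y,\ b\exp(-\ii t/b)\big)}{\sqrt{1+b^2}},\qquad
b^2=\frac{4c+4\pm\sqrt{13c^2+14c-11}}{3(c+3)},
$$
where $y$ is any minimal Legendrian surface of $\Sp^5(1)$, and only
the plus sign is allowed when $c=1$;

\noindent or

\item $c>1$ and
$$
x=\frac{\big(\exp(\ii bt)\,\gamma(u),\ b\exp(-\ii t/b)\,\gamma(v)\big)}
{\sqrt{1+b^2}},\qquad
b^2=\frac{2c+2+\sqrt{(c-1)(3c+5)}}{c+3},
$$
where $\gamma(u)=(\cos u,\sin u)$.
\end{enumerate}
The submanifold in $(2)$ is flat and $\mathcal{C}$-parallel. The one
in $(1)$ is $\mathcal{C}$-parallel if and only if $y$ is totally
geodesic or is part of the flat torus
$\frac1{\sqrt3}(\exp(\ii u),\exp(\ii v),\exp(-\ii(u+v)))$.
\end{corollary}

\begin{proof}
By \eqref{e:chen} and Corollary \ref{c:classes}, these submanifolds
are the Calabi products of Theorem \ref{t:main}. Up to exchanging the
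factors, $(p,q)$ is $(3,1)$ or $(2,2)$, and $b$ is given by Remark
\ref{r:roots} with $\Lambda=8(c+1)/(c+3)$. For $(2,2)$ the factors are
great circles, and exchanging them interchanges the two roots. The
last assertions follow from Lemma \ref{l:calabi}, \eqref{e:iterated}
and \eqref{e:minimal}.
\end{proof}

\begin{remark}
A totally geodesic $y$ gives the non-flat examples of \cite{S3}. The
flat case, which is stated in \cite{FO,S3} for $c>-\frac13$ in terms of
a polynomial system, occurs in fact only for $c\geq c_3$. The cylinders
over the flat examples are products of four circles. Comparing their
radii, we see that the number of flat examples, up to local
congruence, is one for $c=c_3$, two for $c_3<c<1$, one for $c=1$, and
three for $c>1$. For $c=1$ the squares of the radii are
$\frac16,\frac16,\frac16,\frac12$, in agreement with \cite{FO}.
\end{remark}

\section{Proper-biharmonic Lagrangian submanifolds of complex space
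forms}

Let $M^n$, $n\geq2$, be a Lagrangian submanifold of a complex space
form with complex structure $J$ and holomorphic sectional curvature
$4\kappa$. We define $A_X$, $C$, $V$ and $T$ as before, with $J$ in
place of $\varphi$. Then $C$ and $\nabla C$ are totally symmetric,
\eqref{e:gauss} holds, and $\nabla^\perp_XJY=J\nabla_XY$. The
biharmonic equations (see \cite{MU,S4}) take the form
\begin{equation}\label{e:lag}
\Delta V+C(A_V)=(n+3)\kappa V,\qquad2C(T)+TV=0 .
\end{equation}
The equation $\Div V=0$ is no longer part of the system. When it
holds, $M$ is called \textit{Hamiltonian stationary}.

\begin{theorem}\label{t:lag}
Let $M^n$ be a proper-biharmonic Lagrangian submanifold of a complex
space form. Assume that either
\begin{enumerate}
\item[(a)] $H$ has no zeros and $H/|H|$ is parallel; or
\item[(b)] $M$ is Hamiltonian stationary and satisfies condition $(1)$
or $(2)$ of Theorem \ref{t:main}, with $JH$ in place of $\varphi H$.
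\end{enumerate}
Then $\kappa>0$. If we normalize $\kappa=1$, then $M$ is locally the
image, under the Hopf fibration $\Sp^{2n+1}(1)\to\mathbb{C}P^n(4)$, of
a Calabi product \eqref{e:calabi} of two minimal Legendrian
submanifolds, with
$$
p+q=n+1,\qquad b^2=\frac{n+5\pm\sqrt{(n+5)^2-4pq}}{2p}.
$$
Conversely, each of these submanifolds is proper-biharmonic and has
parallel mean curvature vector field. It is parallel if and only if
both factors are given by \eqref{e:iterated} and \eqref{e:minimal}.
\end{theorem}

\begin{proof}
Assume (a) and write $V=he$, with $e$ a parallel unit vector field.
Since $T$ is symmetric, $TX=e(h)g(X,e)e$, and the second equation of
\eqref{e:lag} becomes $e(h)(2A_ee+he)=0$. Suppose that $e(h)\neq0$ on
an open set. There $A_ee=-\frac h2e$, and so
$\Div(A_ee)=-\frac12e(h)$. On the other hand, the Codazzi equation
gives $\Div(A_ee)=g(Te,e)=e(h)$, a contradiction. Hence $T=0$, and (b)
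holds.

Assume (b). As in the proof of Proposition \ref{p:system}, equations
\eqref{e:lag} give \eqref{e:system} with $\mu=2(n+1)\kappa$.
Propositions \ref{p:curv} and \ref{p:cmc} show that $\kappa>0$ and
$\nabla V=0$.

Finally, for $\kappa=1$ and $\nabla V=0$, the system \eqref{e:lag}
says that the local horizontal lift of $M$ satisfies $\trace
B(\cdot,A_H\cdot)=(n+3)H$. We apply Proposition \ref{p:split} with
$\lambda=n+3$. The condition $pb^2\neq q$ is automatic, since $n+5\neq
p+q$. The last assertion follows from Lemma \ref{l:calabi} and Theorem
\ref{t:naitoh}.
\end{proof}

\begin{remark}
The biharmonicity of these products is known from
\cite[Theorem 4.2]{FLMO} and, for tori, from \cite{Z}. Theorem
\ref{t:lag} shows that there are no other examples under (a) or (b).
Case (a) removes the $H$-umbilical hypothesis from the classification
of Maeta and Urakawa \cite{MU}. For $n=3$ we find
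$b^2=\frac{4\pm\sqrt{13}}3$ when $(p,q)=(3,1)$ and $b^2=2\pm\sqrt3$ when
$(p,q)=(2,2)$. The parallel examples are then the three flat and the
two non-flat submanifolds of $\mathbb{C}P^3$ found in \cite{FO,S3}.
\end{remark}

\end{document}
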